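\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slide}{sl}
\DeclareMathOperator{\LCA}{LCA}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}

\title{A Sliding Technique in the Comparison-Query Model\\ and Inversion Minimization on All Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many comparisons does it take to find the least number of inversions with which a rooted tree with ranked leaves can be drawn? For trees of degree $k$ with $n$ leaves, Hu, van Melkebeek, and Morgan proved a lower bound of roughly $\frac{k}{(k+1)^2}$ times the sorting bound $\log_2(n!)$. They came within an additive $O(\log n)$ of the sorting bound for binary trees, and within $O(k\log k)$ for trees that meet certain parity conditions.

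We obtain bounds for every tree. With nodes of degree 1 contracted, and with $\ell$ denoting the largest number of leaves that share a parent, we show:
\begin{itemize}
\item[(a)] At least $\log_2(n!)-O(k)$ comparisons are necessary whenever $\ell\le n/2$. For binary trees this is $\log_2(n!)-O(1)$.
\item[(b)] The query complexity is always $n\log_2(n-\ell+1)\pm O(n)$.
\item[(c)] The bounded-error randomized query complexity is always $\Theta(n\log(n-\ell+1))$.
\end{itemize}
Bound (a) holds for the logarithm of the decision tree size, and for that measure the loss of order $k$ is optimal.

The proofs have two main ingredients. A telescoping sum limits the number of swaps of adjacent ranks that leave the optimum unchanged. A generic lower bound then charges each item only the logarithm of the distance over which it can slide without affecting the output.
\end{abstract}

\section{Overview}

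A hierarchical clustering of a set $X$ is an unordered rooted tree whose leaves are the elements of $X$. Often $X$ carries a linear order as well. For example, species can be clustered by ancestry and ranked by body mass. Degerman~\cite{Deg} proposed to measure the agreement between the two structures by drawing the tree so that as few pairs of leaves as possible appear out of order.

\begin{definition}[inversion minimization on trees, $\Pi_T$]
Let $T$ be a rooted tree with a set $X$ of $n\ge2$ leaves. A \emph{ranking} is a bijection $\rho:X\to[n]$. Ordering the children of every node arranges $X$ from left to right. An \emph{inversion} of the arrangement is a pair with $x$ to the left of $y$ and $\rho(x)>\rho(y)$. We write $\Pi_T(\rho)$ for the minimum number of inversions over all such arrangements.
\end{definition}

If the root has two children whose own children are all leaves, then $\Pi_T$ is the Mann--Whitney statistic. Contracting a node with a single child does not change $\Pi_T$, so we assume throughout that there are no such nodes. Our bounds involve two parameters of the tree.

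\begin{definition}[degree $k$, leaf child sets, $\ell$]
The \emph{degree} $k$ of $T$ is the largest number of children of a node. The \emph{leaf child set} of a node consists of those of its children that are leaves. We denote the largest size of a leaf child set by $\ell$. Thus $2\le\ell\le k\le n$.
\end{definition}

Logarithms are to base 2, and all hidden constants are absolute unless stated otherwise.

\paragraph{Query complexity.}
A problem $\Pi$ in the comparison-query model is a function of a ranking $\rho$, which an algorithm accesses by asking whether $\rho(x)<\rho(y)$. Let $Q(\Pi)$ be the number of queries needed in the worst case. Let $D(\Pi)$ be the least number of distinct execution traces of an algorithm for $\Pi$, that is, the decision tree size. Then $Q(\Pi)\ge\log D(\Pi)$. No problem is harder than sorting, which can be done with $\log(n!)+o(n)$ queries~\cite{Ser}.

The study of $\Pi_T$ in this model is due to Hu, van Melkebeek, and Morgan~\cite{HMM}. Their lower bounds, which to our knowledge have not been improved, are the following.
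\begin{itemize}
\item For all trees, $Q(\Pi_T)\ge\log\Gamma(\frac{k}{(k+1)^2}n+1)$, with a similar bound in terms of any balanced subtree. For $k=3$ this is about $\frac{3}{16}n\log n$.
\item For binary trees, $Q(\Pi_T)\ge\log(n!)-O(\log n)$.
\item If at most one leaf child set has odd size, and no proper ancestor of its parent has a leaf child, then $D(\Pi_T)\ge n!/(2(\ell!)^2)$.
\item For the Mann--Whitney statistic with a smaller sample of size $a$, $Q(\Pi_T)=\Omega(n\log a)$.
\end{itemize}

\paragraph{Results.}
Our main result has only an additive loss relative to sorting, and makes no assumption about the shape of the tree.

\begin{theorem}[lower bound for all trees]\label{thm:main}
For every tree $T$,
\[
Q(\Pi_T)\ \ge\ \log D(\Pi_T)\ \ge\ \log(n!)-\ell\log\frac{n}{n-\ell+1}-O(k).
\]
In particular, $Q(\Pi_T)\ge\log(n!)-O(k)$ whenever $\ell\le n/2$, and $Q(\Pi_T)\ge\log(n!)-O(1)$ for all binary trees.
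\end{theorem}

Hence every tree of degree $o(n)$ has query complexity $\log(n!)\pm o(n)$. For unrestricted degree, Theorem~\ref{thm:main} determines the complexity up to a linear term. It shows that the only way to save more than $O(n)$ queries over sorting is for almost all leaves to have the same parent.

\begin{theorem}[query complexity of every tree]\label{thm:all}
For every tree $T$,
\[ n\log(n-\ell+1)-O(n)\ \le\ Q(\Pi_T)\ \le\ n\lceil\log(n-\ell+1)\rceil. \]
\end{theorem}

For the Mann--Whitney statistic this gives $n\log(a+1)\pm O(n)$. Next, we show that the term $O(k)$ in our bound on $D$ has the right order, and that it cannot be replaced by any function of $\ell$. In particular, the bound $n!/(2(\ell!)^2)$ from~\cite{HMM} is false without its parity conditions.

\begin{theorem}[upper bounds on the number of traces]\label{thm:limits}\leavevmode
\begin{itemize}
\item[(a)] For every $k\ge2$ and every multiple $n$ of $k$, some tree of degree $k$ with $n$ leaves has $D(\Pi_T)\le n!\cdot e^{-k/64}$.
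\item[(b)] For every $k\ge3$ there are arbitrarily large trees of degree $k$ with $\ell=3$ and $D(\Pi_T)\le n!\cdot2^{-\Omega(k^{1/3})}$.
\end{itemize}
\end{theorem}

We do not prove corresponding upper bounds on $Q$. We also leave open where between $k^{1/3}$ and $k$ the largest loss lies when $\ell$ is bounded.

\paragraph{Techniques.}
Like~\cite{HMM}, we study swaps of two items with adjacent ranks. We additionally follow a single item through a succession of swaps. Unless stated otherwise, $\rho$ is uniformly random.

\begin{definition}[tie, $\tau(\cdot)$, step, slide, $\slide(\cdot)$]
Fix a problem $\Pi$ and a ranking $\rho$. Two items with adjacent ranks form a \emph{tie} if swapping them does not change the value of $\Pi$. The expected number of ties is denoted $\tau(\Pi)$. For $0\le j<\rho(x)$, let $\rho^{x,j}$ be the ranking obtained by moving $x$ down $j$ places. The swap that turns $\rho^{x,j-1}$ into $\rho^{x,j}$ is the $j$th \emph{step} of $x$. The \emph{slide} $\slide_\rho(x)$ is the largest $j<\rho(x)$ such that the first $j$ steps of $x$ are all ties.
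\end{definition}

The average sensitivity in the sense of~\cite{HMM} is $s(\Pi)=n-1-\tau(\Pi)$. Our first ingredient is the bound $\tau(\Pi_T)=O(k)$. In~\cite{HMM} it was proved for $k=2$ by means of an anti-concentration inequality for the Mann--Whitney statistic. For larger degree, the best order of the children of a node solves a feedback arc set problem, and no simple description is available. Instead, we walk through the leaves by increasing rank and track the position, in the best order, of the child that contains the current leaf. The increments of this walk telescope. They cancel in pairs except where a swap changes the best order, and there they are positive.

The second ingredient converts such information into a lower bound.

\begin{lemma}[Sliding Lemma]\label{lem:sliding}
For every problem $\Pi$ on $n$ items and every $\gamma\in(0,1]$,
\[ \log D(\Pi)\ \ge\ \log(n!)-\tau(\Pi)\log(2/\gamma)-2\sum_{x}\E\log(1+\gamma\slide_\rho(x)). \]
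\end{lemma}

With $\gamma=1/n$ the loss is at most $\log(8n)$ per tie, comparable to the Sensitivity Lemma of~\cite{HMM}. With $\gamma=1$ the loss is constant per tie, provided that long slides are rare.

\paragraph{Other modes of computation.}
The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:all} also hold for the average number of queries on a uniform ranking, and for the logarithm of the number of certificates needed to cover all rankings. For randomized algorithms with error at most $1/3$, let $R(\Pi)$ denote the worst-case expected number of queries needed. The bound in~\cite{HMM} is $R(\Pi_T)=\Omega(\frac{n\log(n/k)}{k\log k})$. We determine the order of magnitude.

\begin{theorem}[bounded-error complexity of every tree]\label{thm:random}
For every tree $T$, $R(\Pi_T)=\Theta(n\log(n-\ell+1))$.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:model} gives background. Section~\ref{sec:sliding} proves the Sliding Lemma, and Section~\ref{sec:ties} bounds the number of ties. Section~\ref{sec:slides} bounds the slides and derives Theorems~\ref{thm:main} and~\ref{thm:all}. Theorem~\ref{thm:random} is proved in Section~\ref{sec:random}, and Theorem~\ref{thm:limits} in Section~\ref{sec:limits}.

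\section{The Comparison-Query Model}\label{sec:model}

A \emph{certificate} for $\Pi$ is a partial order on the items such that $\Pi$ is constant on its linear extensions. Let $N(\Pi)$ be the least number of certificates whose linear extensions cover all rankings. The outcomes in an execution trace generate a certificate, so $D(\Pi)\ge N(\Pi)$.

The Sensitivity Lemma of~\cite{HMM} states that $N(\Pi)\ge\Gamma(s(\Pi)+2)/n$. Its proof gives each ranking a weight so that no certificate collects more than one unit, and verifies this through an encoding based on topological sorting. We adopt that framework with different weights. Ours depend on the distance from each item to its last predecessor in the partial order. Such distances also occur in sorting under partial information~\cite{HHIRTT,HRR}, where they serve to bound the number of linear extensions from below. We need an inequality in the opposite direction.

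We use the following standard facts.
\begin{itemize}
\item (Chernoff--Hoeffding bounds~\cite{Hoe63}.) Let $Y$ be binomial or hypergeometric with $r$ trials. If $\E Y\ge\mu$, then $\Pr[Y\le\mu/2]\le e^{-\mu/8}$. If $\E Y\le\mu$, then $\Pr[Y\ge2\mu]\le e^{-\mu/3}$. Also, $\Pr[|Y-\E Y|\ge\varepsilon r]\le2e^{-2\varepsilon^2r}$.
\item A binomial variable with variance $\sigma^2$ takes each value with probability $O(1/\sigma)$.
\item The mean of $\nu$ independent uniform variables on $[0,1]$ has density at most $\sqrt{2\nu}$~\cite{Ball}.
\item (Ballot theorem.) Under a uniform ranking, two disjoint sets of size $r$ can be matched so that every element of the first is above its mate with probability $1/(r+1)$.
\end{itemize}
We sometimes generate a uniform ranking by giving the items independent uniform values $U_x\in[0,1]$.

\section{Sliding Lemma}\label{sec:sliding}

We prove a more flexible version of Lemma~\ref{lem:sliding}.

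\begin{lemma}[Strong Sliding Lemma]\label{lem:strong}
Let $q:\{0,\dots,n-1\}\to(0,1]$ be nonincreasing with $q(0)=1$ and $\sum_{s\ge1}q(s)\le1/2$. For every problem $\Pi$ on $n$ items,
\[ \log N(\Pi)\ \ge\ \log(n!)-\sum_x\E\log\frac1{q(\slide_\rho(x))}. \]
The right-hand side is also a lower bound on the average number of queries of any algorithm for $\Pi$.
\end{lemma}

\begin{proof}
Fix a certificate $P$. For a linear extension $\rho$, define the \emph{release time} of $x$ as $1+\max\{\rho(y):y<_Px\}$, where an empty maximum is $0$. The \emph{delay} $d_\rho(x)\ge0$ is $\rho(x)$ minus the release time. We claim that
\begin{equation}\label{eq:kraft}
\sum_{\rho\text{ extends }P}\ \prod_x q(d_\rho(x))\le1.
\end{equation}

Consider a random process that fills the ranks $r=1,\dots,n$ in turn. At the start of round $r$, the set of items with release time $r$ is determined; say it has $j$ elements. If rank $r$ was booked in an earlier round, it goes to the item that booked it. Otherwise it goes to one of the $j$ items, chosen uniformly. Each of the remaining newly released items independently books rank $r+s$ with probability $2q(s)$, for $s\ge1$. The process aborts with the leftover probability, and also if a rank cannot be filled, is booked twice, or exceeds $n$.

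Fix a linear extension $\rho$, and suppose the earlier rounds agreed with it. The probability that round $r$ agrees is the product of $q(d_\rho(x))$ over the $j$ released items, multiplied by $2^j$ if rank $r$ was booked and by $2^{j-1}/j$ if not. Both multipliers are at least 1. So the process outputs $\rho$ with probability at least $\prod_xq(d_\rho(x))$, which proves \eqref{eq:kraft}.

Moving $x$ down by at most $d_\rho(x)$ places yields another linear extension of $P$, so $d_\rho(x)\le\slide_\rho(x)$. The weights $w(\rho)=\prod_xq(\slide_\rho(x))$ therefore sum to at most 1 on every certificate. Hence $N(\Pi)\ge n!\,\E w(\rho)$, and Jensen's inequality gives the bound. If an algorithm makes $c(\rho)$ queries on $\rho$, Kraft's inequality gives $\sum_\rho w(\rho)2^{-c(\rho)}\le1$, and Jensen's inequality gives the same bound for $\E c(\rho)$.
\end{proof}

Lemma~\ref{lem:sliding} follows by taking, for $s\ge1$,
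\[ q(s)=\frac12\Big(\frac1{1+\gamma(s-1)}-\frac1{1+\gamma s}\Big)\ \ge\ \frac{\gamma}{2(1+\gamma s)^2}. \]

We apply the lemma through tail bounds. For a set $Y$ of items, let $S_Y(t)=\sum_{x\in Y}\Pr[\slide_\rho(x)\ge t]$, and let $S(t)=S_X(t)$. The function $S$ is nonincreasing, $S(1)=\tau(\Pi)$, and $S(t)=0$ for $t\ge n$. Since $\ln(1+\gamma t)-\ln(1+\gamma(t-1))\le\min(\gamma,1/t)$, we obtain
\begin{equation}\label{eq:tail}
\log N(\Pi)\ \ge\ \log(n!)-\tau(\Pi)\log(2/\gamma)-3\sum_{t\ge1}S(t)\min(\gamma,1/t).
\end{equation}

\begin{remark}
Under the parity conditions of~\cite{HMM}, it is shown there that only sibling leaves form ties. For $\ell\le n/2$ this implies $S(t)\le\ell\,2^{1-t}$, so \eqref{eq:tail} reduces the loss for those trees from $O(\ell\log\ell)$ to $O(\ell)$, whatever their degree.
\end{remark}

\section{Sensitivity of General Trees}\label{sec:ties}

In this section we prove that $\tau(\Pi_T)=O(k)$, along with three bounds on particular kinds of ties.

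\subsection{Decomposition of the objective function}

Let $L(v)$ be the set of leaves below a node $v$, and let $n(v)=|L(v)|$. When $v$ is fixed, we identify its children with their leaf sets $L_1,\dots,L_d$, of sizes $n_1\ge\dots\ge n_d$. We call $L_1$ the \emph{heavy} child. The other children and their leaves are \emph{light} at $v$. Let $\lambda(v)=n(v)-n_1$ be the number of light leaves.

The \emph{cost} of an order $\pi$ of the children of $v$ is the number of inversions between leaves of different children. As observed by Degerman~\cite{Deg}, $\Pi_T(\rho)$ is the sum of the minimum costs at the individual nodes. Swapping two leaves $x,y$ with adjacent ranks changes every cost at their lowest common ancestor $\LCA(x,y)$ by exactly one, and changes no cost elsewhere.

For sets $A,B$ of leaves, not necessarily disjoint, let
\[ \Delta(A,B)=\sum_{x\in A}\sum_{y\in B}\sgn(\rho(x)-\rho(y)). \]
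We omit braces around singletons. Suppose that a block of children with leaf set $A$ immediately precedes a block with leaf set $B$. Exchanging the blocks lowers the cost by $\Delta(A,B)$. Thus
\begin{equation}\label{eq:exchange}
\Delta(A,B)\le0\quad\text{if $A$ immediately precedes $B$ in an optimal order.}
\end{equation}

\begin{fact}\label{fact:tie}
If $x$ is ranked immediately below $y$ and they form a tie, then every optimal order at $\LCA(x,y)$ puts the child containing $x$ before the child containing $y$.
\end{fact}
\begin{proof}
Otherwise the swap would lower the cost of an optimal order.
\end{proof}

Let $p_{xy}$ be the probability that $x$ and $y$ form a tie, given that their ranks are adjacent. Under this condition the ranking of $X\setminus x$ is uniform, so $p_{xy}$ is the same in $T$ as in the subtree rooted at $\LCA(x,y)$. For a set $\cP$ of unordered pairs of leaves, the expected number of ties that belong to $\cP$ is
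\[ \tau(\cP)=\frac2n\sum_{\{x,y\}\in\cP}p_{xy}. \]
At a fixed node we write $t_{ij}=\sum_{x\in L_i}\sum_{y\in L_j}p_{xy}$.

\subsection{Telescoping}

Fix a node $v$ and a list of all orders of its children. Let $\pi_\rho$ be the first order in the list that is optimal for $\rho$. Given weights $w_1,\dots,w_d\ge0$ with sum $W$, define the position of child $i$ in an order $\pi$ as
\[ \phi_i(\pi)=\sum_jw_j\sgn(\pi(i)-\pi(j)). \]
Then $|\phi_i(\pi)|\le W$, and $\phi_j(\pi)-\phi_i(\pi)\ge w_i+w_j$ if $i$ precedes $j$. For a light child $h$, consider the expectation of $\phi_h(\pi_\rho)-\phi_1(\pi_\rho)$ given that the top-ranked leaf of $L(v)$ lies in $L_h$, and given that the bottom-ranked one does. Let $\beta_h$ be the larger of the two absolute values.

\begin{lemma}[telescoping]\label{lem:telescope}
The sum $\sum_{i<j}(w_i+w_j)t_{ij}$ is at most $Wn(v)$. It is also at most $\sum_{h\ge2}n_h\beta_h\le2W\lambda(v)$.
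\end{lemma}

\begin{proof}
Let $\rho$ be a uniform ranking of $L(v)$. Let $i_r$ be the child that contains the leaf of rank $r$, and put $g(r)=\E\phi_{i_r}(\pi_\rho)$. Fix $r<n(v)$, write $i=i_r$ and $j=i_{r+1}$, and let $\rho'$ result from swapping ranks $r$ and $r+1$. As $\rho'$ is uniform too,
\begin{equation}\label{eq:increment}
g(r+1)-g(r)=\frac12\E\big[(\phi_j(\pi_\rho)-\phi_i(\pi_\rho))+(\phi_i(\pi_{\rho'})-\phi_j(\pi_{\rho'}))\big].
\end{equation}
The expression in square brackets vanishes if $\pi_\rho=\pi_{\rho'}$.

Suppose $\pi_\rho\ne\pi_{\rho'}$, so that $i\ne j$. We claim that $\pi_\rho$ puts $i$ before $j$. If not, the swap lowers the cost of $\pi_\rho$ by one, and no cost drops by more. The orders that are optimal for $\rho'$ then include $\pi_\rho$ and are all optimal for $\rho$. This forces $\pi_{\rho'}=\pi_\rho$, a contradiction. By symmetry, $\pi_{\rho'}$ puts $j$ before $i$. So the expression in square brackets is at least $2(w_i+w_j)$.

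A tie with $i\ne j$ implies $\pi_\rho\ne\pi_{\rho'}$, because the swap changes the cost of every order. Any two leaves are adjacent with probability $2/n(v)$. Summing \eqref{eq:increment} over $r$ therefore gives
\[ \frac2{n(v)}\sum_{i<j}(w_i+w_j)t_{ij}\ \le\ g(n(v))-g(1). \]
The right-hand side is at most $2W$, which gives the first bound. For the second, subtract $\E\phi_1(\pi_\rho)$ from both $g(n(v))$ and $g(1)$, and condition on the child that contains the extreme leaf. Each of the two differences has absolute value at most $\sum_{h\ge2}\beta_hn_h/n(v)$. Finally, $\beta_h\le2W$.
\end{proof}

\subsection{Influence of an extreme leaf}

To sum the bound over the levels of the tree, we need that a single extreme leaf has little effect on the position of a large child. The reason is that the optimal order mostly follows the mean values of the children.

\begin{lemma}[influence of an extreme leaf]\label{lem:extreme}
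Condition on the top-ranked leaf of $L(v)$ lying in $L_h$, or on the bottom-ranked one doing so. For children $i\ne j$, let $B_{ij}$ consist of the leaves of $i$, of $j$, and of all children between them in $\pi_\rho$. For every $\Lambda>0$,
\[ \big|\E\sgn(\pi_\rho(i)-\pi_\rho(j))\big|\ \le\ 2\Pr[|B_{ij}|<\Lambda]+O\big((k/\Lambda)^{1/3}+n_h^{-1/2}\big). \]
\end{lemma}

\begin{proof}
Fix the extreme leaf $z\in L_h$ and give it the value $U_z=1$ or $U_z=0$. Give the other leaves independent uniform values. Write $\bar U(A)$ for the mean value of a set $A$. We use Hoeffding's decomposition~\cite{Hoe48}
\[ \sgn(u-u')=2(u-u')+\psi(u,u'). \]
The function $\psi$ is antisymmetric and bounded by 1 in absolute value. It integrates to zero over either argument, for every value of the other. With $\Psi(A,B)=\sum_{x\in A}\sum_{y\in B}\psi(U_x,U_y)$, we have
\begin{equation}\label{eq:hoeffding}
\Delta(A,B)=2|A||B|(\bar U(A)-\bar U(B))+\Psi(A,B).
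\end{equation}

For $l\ne i$, the terms of $\Psi(L_i,L_l)$ are pairwise orthogonal. Indeed, given two distinct pairs, at least two leaves occur in only one of them, and we can integrate over one that is not $z$. So $\E\Psi(L_i,L_l)^2\le n_in_l$, and
\[ \xi_i=\frac1{n_i}\Big(\sum_{l\ne i}\Psi(L_i,L_l)^2/n_l\Big)^{1/2}\quad\text{satisfies}\quad\E\xi_i^2\le k/n_i. \]
Since $\Psi(L_i,L_i)=0$, the Cauchy--Schwarz inequality gives $|\Psi(L_i,B)|\le n_i\xi_i\sqrt{|B|}$ for every union $B$ of children.

Let $B=B_{ij}$ and $G=\bar U(L_i)-\bar U(L_j)$. If $i$ precedes $j$ in $\pi_\rho$, then \eqref{eq:exchange} gives $\Delta(L_i,B)\le0\le\Delta(L_j,B)$. By \eqref{eq:hoeffding}, this implies $G\le(\xi_i+\xi_j)/(2\sqrt{|B|})$. If $j$ precedes $i$, the same bound holds for $-G$. Thus $\sgn(\pi_\rho(i)-\pi_\rho(j))=\sgn G$ whenever $|G|$ exceeds this threshold.

Let $\nu=\min(n_i,n_j)$. Define $G_0$ like $G$, but with a fresh uniform value for $z$. Then $G_0$ is symmetric about zero and has density at most $\sqrt{2\nu}$. Moreover $|G-G_0|\le(\nu n_h)^{-1/2}$, as the difference is at most $1/n_h$ if $h\in\{i,j\}$ and is zero otherwise. Put $\eta=(k/\Lambda)^{1/3}$. We conclude that $\sgn(\pi_\rho(i)-\pi_\rho(j))=\sgn G_0$ unless one of the following occurs:
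\begin{itemize}
\item $|B_{ij}|<\Lambda$;
\item $(\xi_i+\xi_j)/(2\sqrt\Lambda)>\eta/\sqrt\nu$, which has probability at most $k/(\Lambda\eta^2)=\eta$;
\item $|G_0|\le(\eta+n_h^{-1/2})/\sqrt\nu$, which has probability $O(\eta+n_h^{-1/2})$.
\end{itemize}
The lemma follows because $\E\sgn G_0=0$.
\end{proof}

\subsection{Average sensitivity}

If $x\in L_i$ and $y\in L_j$ at the node $\LCA(x,y)$, we call $\max(n_i,n_j)$ the \emph{scale} of the pair $\{x,y\}$.

\begin{proposition}[number of ties]\label{prop:ties}
For every tree $T$ and all $b,K>0$, the expected number of ties is
\begin{itemize}
\item[(a)] $O(k)$ in total, so $s(\Pi_T)=n-O(k)$;
\item[(b)] $O(k^{8/3}K^{-1/3})$ among the pairs whose $\LCA$ has more than $K$ light leaves;
\item[(c)] at most $4n/b$ among the pairs of scale at least $b$;
\item[(d)] $O(k^{1/4}n^{3/4}/b)$ among the pairs of scale at least $b$ that have a given $\LCA$.
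\end{itemize}
\end{proposition}

\begin{proof}
For (a) and (b), take all weights equal to 1. Apply Lemma~\ref{lem:extreme} with $i\in\{1,h\}$ and $\Lambda=n_h$. Then $|B_{ij}|\ge\Lambda$ always holds, so $\beta_h=O(k(k/n_h)^{1/3})$. Also $\beta_h\le2k$. Lemma~\ref{lem:telescope} yields
\begin{equation}\label{eq:node}
\sum_{i<j}t_{ij}=O\Big(k\sum_{h\ge2}n_h\min\big(1,(k/n_h)^{1/3}\big)\Big).
\end{equation}
We charge this quantity to light leaves. On the path from a leaf to the root, the sizes of the successive light children that contain the leaf at least double.

(a) At most $kn$ pairs have an $\LCA$ with at most $k$ leaves, and these contribute $O(k)$ ties. At every other node, charge $O(k\min(1,(k/n_h)^{1/3}))$ to each leaf of each light child $L_h$. All charges to a given leaf except the lowest have $n_h>k$, so they add up to $O(k)$. The total charge is $O(kn)$, and multiplying by $2/n$ gives (a).

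(b) If $\lambda(v)>K$, then $n_2\ge K/k$, and \eqref{eq:node} is $O(k^{7/3}n_2^{2/3})$. Charge $O(k^{7/3}n_2^{-1/3})$ to each leaf of $L_2$. The charges to a leaf add up to $O(k^{7/3}(K/k)^{-1/3})$.

For (c) and (d), take $w_j=n_j$. Every pair of scale at least $b$ then has $w_i+w_j\ge b$.

(c) We have $n(v)\lambda(v)\le\sum_in_i(n(v)-n_i)=2\sum_{i<j}n_in_j$. So the bounds $2W\lambda(v)$ of Lemma~\ref{lem:telescope} add up to at most $4\binom n2\le2n^2$ over all nodes. Multiplying by $2/(nb)$ gives (c).

(d) Put $\Lambda=k^{1/4}n^{3/4}$, so that $n(k/\Lambda)^{1/3}=\Lambda$. For fixed $i$, the children $j$ with $|B_{ij}|<\Lambda$ have at most $2\Lambda$ leaves altogether. Lemma~\ref{lem:extreme} thus gives $\beta_h=O(\Lambda+n/\sqrt{n_h})$. As $\sum_h\sqrt{n_h}\le\sqrt{kn}\le\Lambda$, we get $\sum_hn_h\beta_h=O(n\Lambda)$. Multiplying by $2/(nb)$ gives (d).
\end{proof}

\section{Sliding Approach for General Trees}\label{sec:slides}

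Proposition~\ref{prop:ties}(a) and the Sliding Lemma already give $Q(\Pi_T)\ge\log(n!)-O(k\log n)$. To remove the logarithmic factor, we bound the tail $S(t)$. We write
\[ a=n-\ell,\qquad\alpha=a/n,\qquad m=n/k. \]
If $a=0$, then $\Pi_T$ is identically zero and Theorems~\ref{thm:main}, \ref{thm:all}, and~\ref{thm:random} are trivial. In this section and the next we assume $a\ge1$, which implies $m>1$. We do not optimize exponents.

Two observations are used repeatedly. First, the $t<n$ items that cyclically precede $x$ in $\rho$ form a uniform sample without replacement from $X\setminus x$. Second, the map $\rho\mapsto\rho^{x,j}$ is injective. We call $y$ a \emph{$\cP$-partner} of $x$ if $\{x,y\}\in\cP$.

\begin{fact}\label{fact:steps}
Let $\cP$ be a set of pairs.
\begin{itemize}
\item[(a)] For each $j$, the expected number of items whose $j$th step is a tie in $\cP$ is at most $\tau(\cP)$.
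\item[(b)] If every $x\in Y$ has at least $\theta n$ $\cP$-partners, then $S_Y(t)\le ne^{-\theta t/8}+2\tau(\cP)/\theta$.
\end{itemize}
\end{fact}
\begin{proof}
Part (a) holds with equality for $j=1$, and follows for other $j$ by injectivity. For (b), the $t$ cyclic predecessors of $x$ include fewer than $\theta t/2$ partners with probability at most $e^{-\theta t/8}$. If they include at least that many and $\slide_\rho(x)\ge t$, then at least $\theta t/2$ of the first $t$ steps of $x$ are ties in $\cP$. By (a), the expected number of such items is at most $t\,\tau(\cP)/(\theta t/2)$.
\end{proof}

\subsection{Short slides}

We first show that the bound $S(1)=O(k)$ improves by a power of $m$ after a constant number of steps.

\begin{lemma}[short slides]\label{lem:short}
$S(601)=O(k\,m^{-1/600})$.
\end{lemma}

\begin{proof}[Proof for $k>n^{1/300}$]
Put $\mu=m^{1/600}$. Then $\mu^2\le k$, so $1<m\mu\le n/\mu$. Let $C(v)$ be the union of the children of $v$ that have fewer than $m\mu$ leaves. Call $v$ \emph{crowded} if $|C(v)|>n/\mu$. For every leaf of $C(v)$, a crowded node $v$ is the lowest ancestor with at least $m\mu$ leaves. The sets $C(v)$ of crowded nodes are therefore disjoint, and there are at most $\mu$ crowded nodes.

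Let $\cP$ consist of all pairs of scale at least $m\mu$, and all pairs of scale at least $m/\mu$ with a crowded $\LCA$. By Proposition~\ref{prop:ties}(c) and (d),
\[ \tau(\cP)\le4k/\mu+O(\mu^2k\,m^{-1/4})=O(k/\mu). \]

Fix a leaf $x$, and let $v$ be its lowest ancestor with at least $m\mu$ leaves. All leaves that are not $\cP$-partners of $x$ lie in $C(v)$. If $v$ is not crowded, there are at most $n/\mu$ of them. If $v$ is crowded, they lie in the child containing $x$ or in children with fewer than $m/\mu$ leaves, so there are at most $m\mu+km/\mu\le2n/\mu$ of them. A slide of length $t$ either includes a tie in $\cP$ or passes only non-partners. Hence $S(t)\le t\,\tau(\cP)+n(4/\mu)^t$. For $t=601$ both terms are $O(k/\mu)$.
\end{proof}

For small degree, the ties between the heavy child and a tiny light child are no longer negligible. We show that two of them rarely occur near each other.

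\begin{proof}[Proof for $k\le n^{1/300}$]
It suffices to show that $S(8)=O(n^{-1/450})$, and we may assume that $n$ is large. Put $K=n^{1/30}$ and $M=K^{10}=n^{1/3}$. Call a node \emph{thin} if it has at most $K$ light leaves. Number the leaves from left to right in a drawing that puts the heavy child first at every node. Call two leaves \emph{close} if their numbers differ by at most $M$.

Consider an item $x$ with $\slide_\rho(x)\ge8$ and the first eight items it passes. We set aside two cases.
\begin{itemize}
\item One of the eight ties has an $\LCA$ that is not thin. By Proposition~\ref{prop:ties}(b) and Fact~\ref{fact:steps}(a), the expected number of such $x$ is $O(k^{8/3}K^{-1/3})=O(n^{-1/450})$.
\item The nine items contain two distinct close pairs. The expected number of such $x$ is $O(n(M/n)^2)=O(n^{-1/3})$.
\end{itemize}
In the remaining case, deleting at most one of the eight items destroys all close pairs. So $x$ passes four consecutive items such that no two of these five leaves are close.

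Let $y$ be one of the four, and $v=\LCA(x,y)$. Then $v$ is thin and $n(v)>M$. The light leaves at $v$ are pairwise close, so exactly one of $x,y$ is light at $v$. For that leaf, $v$ is the lowest ancestor with more than $K$ leaves.

It cannot happen for two consecutive $y$ that $x$ is the light one. Both $y$ would then lie in the heavy child of the same node. With $x$ ranked between them, Fact~\ref{fact:tie} would place that child both before and after the child of $x$.

Hence there are two items $y,z$ among the four that are light at $v=\LCA(x,y)$ and $u=\LCA(x,z)$, respectively. Since $y$ and $z$ are not close, $u\ne v$; say $v$ is below $u$. Let $H$ and $H'$ be the heavy children of $v$ and $u$, and let $A\ni y$ and $A'\ni z$ be the light children in question. Then $x\in H$ and $L(v)\subseteq H'$. A leaf numbered between $y$ and $z$ is light at $v$, is light at $u$, or belongs to $H'\setminus L(v)$. Therefore
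\begin{equation}\label{eq:fresh}
|H'\setminus L(v)|\ge M/2.
\end{equation}

If $A$ precedes $H$ in an optimal order, then $\Delta(A,H)\le K^2$ by \eqref{eq:exchange}, because only light leaves lie between them. If $A$ follows $H$, then $\Delta(A,H)\ge-K^2$. By Fact~\ref{fact:tie}, these two situations arise at the two ends of the step in which $x$ passes $y$. Both rankings are within eight swaps of $\rho$, so $|\Delta(A,H)|\le K^2+16$ under $\rho$. The same holds for $\Delta(A',H')$. Dropping $x$, and replacing $z$ by the nearby $y$, changes these quantities by $O(K)$. So the following events occur:
\[ E_1:\ |\Delta(A,H\setminus x)|\le2K^2,\qquad E_2:\ |\Delta((A'\setminus z)\cup y,\,H'\setminus x)|\le2K^2. \]

Now fix a triple $(x,y,z)$ that is situated in the tree as described. Both events depend only on the ranking of $X\setminus\{x,z\}$. Given that ranking, $x$ and $z$ both fall within eight ranks of $y$ with probability $O(n^{-2})$.

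To bound $\Pr[E_1]$, insert $y$ last into the ranking of $(A\cup H)\setminus x$. There are $\Omega(n(v))$ equally likely positions. As $y$ moves up, $\Delta(A,H\setminus x)$ grows by 2 at each leaf of $H\setminus x$. So $O(K^2)$ positions satisfy $E_1$, and $\Pr[E_1]=O(K^2/n(v))$. For $E_2$ there are two cases.
\begin{itemize}
\item If $A'$ has a leaf $z'\ne z$, insert $z'$ last into the ranking of $(A'\cup H')\setminus\{x,z\}$. Its position does not affect $E_1$, and the same argument gives $\Pr[E_2\mid E_1]=O(K^2/M)$.
\item If $A'=\{z\}$, use independent uniform values. The probability that $E_2$ holds and $U_y\notin[1/4,3/4]$ is $e^{-\Omega(M)}$. Otherwise fix the values in $L(v)$, which determine $E_1$, with $U_y\in[1/4,3/4]$. By \eqref{eq:fresh}, the number of leaves of $H'\setminus L(v)$ below $y$ is binomial with variance $\Omega(M)$. So $E_2$ has conditional probability $O(K^2/\sqrt M)$.
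\end{itemize}
In both cases $\Pr[E_1\cap E_2]=O(K^4/(n(v)\sqrt M))=O(1/(n(v)K))$. There are at most $n^2$ choices for $(y,z)$. They determine $v$ and $u$, and leave at most $n(v)$ choices for $x$. The remaining case thus contributes $O(1/K)$ to $S(8)$.
\end{proof}

\subsection{Long slides}

Long slides are stopped by local configurations that force the order of two children.

\begin{lemma}[long slides]\label{lem:long}
$S(t)=O(n\,\alpha^{-2}t^{-1/8})$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Put $b=t^{1/8}$. We may assume that $t<n$ and that $\alpha^2b$ exceeds a large constant. For a leaf $x$, let $v$ be its lowest ancestor with more than $b$ leaves, and let $C$ be the union of the children of $v$ with at most $b$ leaves. Every leaf outside $C$ forms a pair of scale more than $b$ with $x$. By Proposition~\ref{prop:ties}(c) and Fact~\ref{fact:steps}(b), the leaves $x$ with $|C|\le n-a/2$ contribute at most $ne^{-\alpha t/16}+16n/(\alpha b)$ to $S(t)$. This is within the claimed bound.

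Now fix $x$ with $|C|>n-a/2$. Since $v$ has at most $n-a$ leaf children, more than $a/2$ leaves lie in children with sizes in $[2,b]$. At least $a/(2b^2)$ of these children have a common size $c$. Discard the one containing $x$, if there is one. There remain $g\ge a/(4b^2)\ge2$ children. Number the leaves within each of them from 1 to $c$. Two of these children, $A=\{y_1,\dots,y_c\}$ and $A'=\{z_1,\dots,z_c\}$, form a \emph{barrier} if
\begin{itemize}
\item $y_1$ is ranked immediately below $z_1$,
\item $z_2$ is below both of them and $y_2$ is above both, and
\item $y_3,\dots,y_c$ can be matched with $z_3,\dots,z_c$ so that each is above its mate.
\end{itemize}

We claim that $x$ cannot slide past both $z_1$ and $y_1$. Otherwise consider the ranking in which $y_1,x,z_1$ are consecutive. By Fact~\ref{fact:tie}, an optimal order contains consecutive blocks $A,B,A'$ with $x\in B$. Exchanging $A$ and $A'$ lowers the cost by
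\[ \Delta(A,A')+\Delta(A,B)+\Delta(B,A')=\sum_{y\in A}F(y)-\sum_{z\in A'}F(z),\qquad\text{where }F(y)=\Delta(y,B\cup A'). \]
The function $F$ is nondecreasing in the rank, so the matched pairs contribute nonnegatively. The leaves $x$ and $z_1$ give $F(y_1)-F(z_1)=-3$. The leaves $z_2$, $x$, and $z_1$ give $F(y_2)-F(z_2)\ge5$. So the cost decreases, a contradiction.

It remains to find a barrier among the $t$ ranks below $x$. Condition on $\rho(x)=r$. A slide of length $t$ requires $r>t$. At the expense of probability $O(1/b)$, we also assume $n/b\le r\le n-n/b$. Choose $\lfloor t/4\rfloor$ disjoint pairs of consecutive ranks in $[r-t/2,r)$. Let $I_s$ indicate that the $s$th pair holds the leaves $y_1,z_1$ of a barrier. Let $e_s$ be the number of ranks below that pair times the number of ranks other than $r$ above it, so that $e_s=\Omega(n^2/b^2)$. Writing $(\cdot)_j$ for falling factorials, the ballot theorem gives
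\[ \E I_s=\frac{(g)_2\,e_s}{(n-1)_4\,(c-1)}=\Omega(\alpha^2b^{-7}). \]
Barriers at two different pairs of ranks involve four different children. Hence, for $s\ne s'$,
\[ \E I_sI_{s'}\le\frac{(g)_4\,e_se_{s'}}{(n-1)_8\,(c-1)^2}\le(1+O(1/n))\,\E I_s\,\E I_{s'}. \]
By Chebyshev's inequality, all $I_s$ vanish with probability $O(b^7/(\alpha^2t)+1/n)=O(1/(\alpha^2b))$.
\end{proof}

\subsection{A dominant leaf child set}

Suppose that $\ell>n/2$, and let $v$ be the node whose leaf child set $\Sigma$ has size $\ell$. Two leaves of $\Sigma$ with adjacent ranks always form a tie, so slides of length about $1/\alpha$ are to be expected. We show that they are rarely much longer.

Define the \emph{width} of a leaf $y\notin\Sigma$ as the size of the child of $v$ that contains it, or as $n$ if $y\notin L(v)$. All widths are at least 2. For $2\le b\le n$,
\begin{equation}\label{eq:width}
\sum_{x\in\Sigma}\ \sum_{y\text{ of width}\,\ge\,b}p_{xy}\ \le\ an/b+2a.
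\end{equation}
The first term comes from Lemma~\ref{lem:telescope} at $v$, with weight 1 on the at most $a/b$ children of size at least $b$, and weight 0 on the others. For the second term, note that $\Sigma$ lies in the heavy child of every proper ancestor $u$ of $v$. Putting weight 1 on that child alone bounds the contribution of $u$ by $2\lambda(u)$, and $\sum_u\lambda(u)\le a$.

\begin{claim}\label{claim:blocker}
Let $A$ be a child of $v$ with $|A|\ge2$. Neither the lowest-ranked nor the highest-ranked leaf of $A$ can form a tie with a leaf $x\in\Sigma$.
\end{claim}
\begin{proof}
By symmetry, consider the lowest leaf of $A$, at the end of the swap where it is immediately below $x$. If this is a tie, every optimal order puts $A$ before $x$. Take one, and let $B$ consist of the leaves in between. Moving $A$ behind $x$, or $x$ in front of $A$, must strictly increase the cost. So $\Delta(A,B\cup x)<0$ and $\Delta(A\cup B,x)<0$. Since $\Delta(A,x)=|A|-2\ge0$, we get $\Delta(A,B)<0<\Delta(x,B)$. However, a leaf of $B$ that is below $x$ is below all of $A$, so $\Delta(A,B)\ge|A|\,\Delta(x,B)$. This is a contradiction.
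\end{proof}

\begin{lemma}[slides in a dominant leaf child set]\label{lem:dominant}
If $\ell>n/2$, then $\sum_{t\ge1}S_\Sigma(t)\min(\alpha,1/t)=O(n)$.
\end{lemma}

\begin{proof}
Let $b$ be a median width, so at least $a/2$ leaves have width at least $b$, and at least $a/2$ have width at most $b$. The pairs in \eqref{eq:width} form at most $6a/b$ ties in expectation. Fact~\ref{fact:steps}(b) with $\theta=\alpha/2$ gives
\begin{equation}\label{eq:wide}
S_\Sigma(t)\le ne^{-\alpha t/16}+24n/b.
\end{equation}

If $b<n$, we get a second bound from Claim~\ref{claim:blocker}. Use independent uniform values, fix $U_x$ for some $x\in\Sigma$, and let $J=(U_x-\delta,U_x)$ with $\delta=t/(2n)$. The interval $J$ contains $t$ or more values with probability at most $e^{-t/6}$. If it contains fewer and $\slide_\rho(x)\ge t$, then $J\subseteq[0,1]$ and $x$ slides past all values in $J$. In that case $J$ contains neither the minimum nor the maximum of any child of $v$ of size $c\ge2$.

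For $J\subseteq[0,1]$, a child of size $c$ has its minimum or its maximum in $J$ with probability at least
\[ \frac12\int_Jc\,\big(u^{c-1}+(1-u)^{c-1}\big)\,du\ \ge\ c\,\delta\,2^{1-c}. \]
These events are independent, and the children with $2\le c\le b$ have at least $a/2$ leaves in total. Hence
\begin{equation}\label{eq:narrow}
S_\Sigma(t)\le ne^{-t/6}+n\exp(-\alpha t\,2^{-b-1}).
\end{equation}

We split the sum in the lemma into three ranges. The terms with $t\le1/\alpha$ contribute at most $n$. In the range $1/\alpha<t\le2^b/\alpha$ we have $\sum1/t=O(b)$, so \eqref{eq:wide} bounds the contribution by $O(n)$. The terms with $t>2^b/\alpha$ vanish if $b=n$. Otherwise they contribute $O(n)$ by \eqref{eq:narrow}, because $1/t<\alpha2^{-b}$.
\end{proof}

\subsection{Overall bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $\ell\le n/2$, so $\alpha\ge1/2$. We use Proposition~\ref{prop:ties}(a) for $t\le601$, Lemma~\ref{lem:short} for $601<t\le m^8$, and Lemma~\ref{lem:long} for $t>m^8$. This gives
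\[ \sum_{t\ge1}\frac{S(t)}t=O(k)+O(k\,m^{-1/600}\log m)+O(n/m)=O(k). \]
So \eqref{eq:tail} with $\gamma=1$ yields $\log N(\Pi_T)\ge\log(n!)-O(k)$.

Now let $\ell>n/2$. For the leaves outside $\Sigma$, use the trivial bound $a$ when $t\le\alpha^{-16}$ and Lemma~\ref{lem:long} otherwise. This gives
\[ \sum_{t\ge1}\frac{S_{X\setminus\Sigma}(t)}t=O(a\log(2/\alpha))+O(n)=O(n). \]
Together with Lemma~\ref{lem:dominant}, inequality \eqref{eq:tail} with $\gamma=\alpha$ yields
\[ \log N(\Pi_T)\ge\log(n!)-n\log(n/a)-O(n). \]
We have $n\log(n/a)=\ell\log(n/a)+a\log(n/a)\le\ell\log\frac n{a+1}+O(n)$. Since $n<2\ell\le2k$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound follows from Theorem~\ref{thm:main}, as $\ell,k\le n$ and $\log(n!)\ge n\log n-O(n)$. For the upper bound, let $\Sigma$ be a largest leaf child set. Sort the other $a$ leaves by binary insertion, and locate each leaf of $\Sigma$ among them by binary search. This takes at most $\lceil\log(a+1)\rceil$ queries per leaf. It determines $\rho$ up to a permutation of $\Sigma$, which does not affect $\Pi_T$.
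\end{proof}

\section{Sliding Approach for Bounded Error}\label{sec:random}

As in~\cite{HMM}, we regard a deterministic algorithm that errs on few rankings as an exact algorithm for a nearby problem. The property that we transfer to the nearby problem is the following.

\begin{claim}\label{claim:move}
There is a constant $c_0>0$ such that every tree with $a\ge1$ admits an integer $1\le j\le1/\alpha$ for which the expected number of items $x$ with $\rho(x)>j$ and $\Pi_T(\rho^{x,j})\ne\Pi_T(\rho)$ is at least $c_0n$.
\end{claim}

\begin{proof}
If $\alpha\ge1/20$, take $j=1$, so that the expectation is $s(\Pi_T)$. By Lemma~\ref{lem:long}, $S(t)\le n/2$ for some constant $t$. An item with slide less than $t$ has rank at most $t$, or has a non-tie among its first $t$ steps. By injectivity, $n/2\le t+t\,s(\Pi_T)$. This suffices for $n\ge4t$. For the finitely many smaller trees it suffices that $\Pi_T$ is not constant. This holds because some proper subtree has at least two leaves, and $\Pi_T$ is positive if an outside leaf is ranked between them.

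If $\alpha<1/20$, take $j=\lfloor1/(20\alpha)\rfloor$, so $1/40\le j\alpha\le1/20$. Here $n>20$ and $\ell>0.95n$. By \eqref{eq:width} with $b=2$, the expected number of $x\in\Sigma$ whose first step is a non-tie equals
\[ \frac1n\sum_{x\in\Sigma}\sum_{y\notin\Sigma}(1-p_{xy})\ \ge\ \frac{a\ell-an/2-2a}n\ \ge\ \frac a4. \]
For $x\in\Sigma$, let $Z_x$ count the non-ties among the first $j$ steps if $\rho(x)>j$, and let $Z_x=0$ otherwise. Only steps past leaves outside $\Sigma$ can be non-ties.

Fix $i\le j$. As $\rho$ ranges over the rankings with $\rho(x)>j$, the ranking $\rho^{x,i-1}$ ranges over all rankings except those in which $x$ has one of $j$ particular ranks. The probability that $x$ has a given rank and lies immediately above a leaf outside $\Sigma$ is at most $2\alpha/n$. So $\sum_x\E Z_x\ge j(a/4-2\alpha j)$. Also $\E Z_x(Z_x-1)\le j^2(a/(n-1))^2\le2j^2\alpha^2$. Using $1/n\le\alpha$, we get
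\[ \sum_{x\in\Sigma}\Pr[Z_x=1]\ \ge\ \sum_{x\in\Sigma}\E\big[Z_x-Z_x(Z_x-1)\big]\ \ge\ nj\alpha\Big(\frac14-4j\alpha\Big)\ \ge\ \frac n{800}. \]
If $Z_x=1$, then $\Pi_T(\rho^{x,j})\ne\Pi_T(\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The upper bound follows from Theorem~\ref{thm:all}. For the lower bound, take an optimal randomized algorithm. Truncate its long runs, take the majority of a constant number of repetitions, and fix the random bits by averaging. The result is a deterministic algorithm with $O(R(\Pi_T))$ queries that computes a function $\Pi'$ differing from $\Pi_T$ on at most a fraction $c_0/4$ of the rankings.

By Claim~\ref{claim:move} and injectivity, on average at least $c_0n/2$ items $x$ satisfy $\rho(x)>j$ and $\Pi'(\rho^{x,j})\ne\Pi'(\rho)$. Each of them must take part in a comparison on input $\rho$, so $Q(\Pi')\ge c_0n/4$. Each of them also has slide less than $j$ under $\Pi'$. Apply Lemma~\ref{lem:strong} with $q(s)=\frac1{4j}+\frac1{4n}$ for $1\le s\le j$, and $q(s)=\frac1{4n}$ for $s>j$. Since $n/j\ge a$,
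\[ Q(\Pi')\ \ge\ \log(n!)-n\log(4n)+\frac{c_0n}2\log\frac nj\ \ge\ \frac{c_0n}2\log a-O(n). \]
The two bounds together give $Q(\Pi')=\Omega(n\log(a+1))$.
\end{proof}

\section{Upper Bounds on the Number of Traces}\label{sec:limits}

Both parts of Theorem~\ref{thm:limits} use the following observation. If the trace of an algorithm on each ranking $\rho$ is shared by at least $2^{Z(\rho)}$ rankings, then the algorithm has at most $n!\,\E2^{-Z}$ traces.

\subsection{Large leaf child sets}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
Take a binary tree with $n/k$ leaves and give each of them $k$ leaf children. Comparing all pairs of non-sibling leaves determines $\rho$ up to permutations within runs of consecutively ranked siblings, and hence determines $\Pi_T$. We may therefore let $Z$ be the number of sibling pairs with adjacent ranks.

Reveal the ranking from the bottom, two items at a time. Suppose that $r\ge3n/4$ items remain. They fall into at most $n/k$ sets of siblings. By convexity, the next two are siblings with probability at least $(rk/n-1)/(r-1)\ge k/(4n)$. This applies for at least $n/8$ rounds, so $\E2^{-Z}\le(1-\frac k{8n})^{n/8}\le e^{-k/64}$.
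\end{proof}

\subsection{Small leaf child sets}

Let $T_0$ be the tree whose root has $k\ge3$ children, each with three leaf children. We find many ties in $T_0$ by exploiting the sign of the optimal order.

\begin{lemma}[ties among triples]\label{lem:triples}
$\tau(\Pi_{T_0})\ge\frac1{24}\lfloor(k/2)^{1/3}\rfloor$.
\end{lemma}

\begin{proof}
Every $\Delta(L_i,L_j)$ with $i\ne j$ is odd, so exchanging two neighboring children changes the parity of the cost. All optimal orders for $\rho$ therefore have the same sign $\chi(\rho)$ as permutations. More precisely, $\chi(\rho)=(-1)^{\Pi_{T_0}(\rho)-c(\rho)}$, where $c(\rho)$ is the cost of the identity order. Two properties follow. A swap of adjacent ranks can change $\chi$ only if it is a tie. Exchanging the ranks of two entire children negates $\chi$.

Use independent uniform values, and divide $[0,1]$ into $r=\lfloor(k/2)^{1/3}\rfloor$ equal intervals. The \emph{type} of a child lists the intervals of its three leaves. There are at most $k/2$ types, so there are always at least $k/4$ disjoint pairs of children of equal type.

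Condition on all types, and consider one such pair. Given the values of all other children, $\chi$ is equally likely to be $1$ or $-1$, by the second property. So resampling the six values of the pair within their intervals changes $\chi$ with probability $1/2$. By resampling them one at a time, we see that the six probabilities of a change under a single resampling add up to at least $1/2$. Let $I_x$ be the unconditional probability that resampling $U_x$ within its interval changes $\chi$. Summing over the pairs and averaging over the types gives $\sum_xI_x\ge k/8$.

If resampling $U_x$ changes $\chi$, then by the first property some leaf $y$ in the same interval forms a tie with $x$ when $x$ is placed next to it. For fixed $y$, the event that this placement gives a tie does not depend on $U_x$ and has probability $p_{xy}$. Given all other values, $U_x$ falls in the interval of $y$ with probability $1/r$. Thus $I_x\le\frac1r\sum_{y\ne x}p_{xy}$, and
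\[ \tau(\Pi_{T_0})=\frac1{3k}\sum_x\sum_{y\ne x}p_{xy}\ \ge\ \frac r{24}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(b)]
Let $T$ be a binary tree with $g$ leaves, each replaced by a copy of $T_0$. We keep $k$ fixed and let $g\to\infty$. Write $\tau_0=\tau(\Pi_{T_0})$ and $n=3kg$.

The algorithm first compares all pairs of leaves from different copies. This determines $\rho$ up to the order within maximal runs of consecutively ranked leaves from one copy. Suppose that a copy has exactly one run of length greater than one, and that this run has length two. The algorithm then knows whether the pair is a tie, and if so skips it. It sorts all other runs. Skipped pairs lie in different copies and do not affect the output, so the algorithm is correct. We may let $Z$ be the number of skipped pairs.

Fix $j$ copies and one pair of leaves in each. All $j$ pairs are adjacent with probability $(1+o(1))(2/n)^j$. Given that, the rankings induced on the copies are independent, and each is uniform subject to the adjacency. With probability $1-o(1)$ these copies contain no further adjacent pair. Since $\frac2n\sum p_{xy}=\tau_0/g$ when the sum ranges over the pairs in one copy, all $j$ copies have a skipped pair with probability $(1+o(1))(\tau_0/g)^j$.

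Hence the $j$th factorial moment of $Z$ tends to $\tau_0^j$ for every $j$, and $Z$ converges in distribution to a Poisson variable with mean $\tau_0$. It follows that $\E2^{-Z}\to e^{-\tau_0/2}$. Lemma~\ref{lem:triples} completes the proof.
\end{proof}

\end{document}
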